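\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{set-up}[theorem]{Set-up}
\numberwithin{equation}{theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\DeclareMathOperator{\Var}{Var}
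\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Torelli with local coefficients and topological hyperbolicity]{A Torelli theorem with local coefficients and topological hyperbolicity of base spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a smooth projective family of $n$-dimensional varieties of general type whose very general fiber supports an integral variation of Hodge structure with period map of rank at least $n-1$. We construct a variation of Hodge structure on the base which detects all of the birational variation of the family, along every subvariety. For these families this establishes the topological hyperbolicity proposed by L\"u, Sun and Zuo, and answers the question of Viehweg and Zuo on the weak positivity of the logarithmic cotangent bundle. When the rank is $n$, we obtain a similar Torelli theorem for quasi-projective fibers of any Kodaira dimension.
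\end{abstract}

\maketitle

\section{Introduction}

Base spaces of smooth families of minimal varieties share many properties with varieties that admit a generically finite period map, although the period map of such a family may well be constant. If the variation is maximal, the base is of log general type, by work of Viehweg--Zuo \cite{VZ02}, Campana--P\u{a}un \cite{CP19} and Popa--Schnell \cite{PS17}. If the map to the moduli space $P_h$ of polarized manifolds with semiample canonical bundle is quasi-finite, the base is Brody hyperbolic, by work of Viehweg--Zuo \cite{VZ03}, Popa--Taji--Wu \cite{PTW} and Deng \cite{Deng}.

Two further consequences of the existence of a period map have resisted these methods. The first is the weak positivity of $\Omega^1_Y(\log D)$ on a log smooth compactification $(Y,D)$ of the base $V$, which is part (a) of \cite[Problem~1.5]{VZ02}. The second is that $\pi_1(V)$ should be far from abelian. L\"u, Sun and Zuo \cite{LSZ} call $V$ \emph{topologically hyperbolic} if, for the normalization $W$ of each positive dimensional subvariety, $\pi_1(W)$ has exponential growth and its image in $\pi_1(V)$ is infinite and non-abelian. They propose that moduli spaces should have this property.

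The difficulty is the same in both cases. The variations of Hodge structure in the papers above come from cyclic covers along pluricanonical divisors, and they have monodromy around an auxiliary divisor \emph{inside} $V$. Here we show that, for a class of fibers described by a condition on their local systems, there is a substitute defined on all of $V$. This falls short of a solution of the two problems for arbitrary fibers. In particular, Theorem~\ref{thm:main} says nothing about simply connected ones.

We work over $\CC$. A \emph{VHS} is a polarizable variation of pure rational Hodge structure whose monodromy preserves a lattice. Its \emph{period rank} $\varrho(\bV)$ is the generic rank of the differential of its period map.

\subsection{Families of varieties of general type}
For $f\colon X\to V$ and a morphism $W\to V$, we write $f_W$ for the induced family, and $\Var(f_W)$ for its birational variation.

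\begin{theorem}\label{thm:main}
Let $f\colon X\to V$ be a smooth projective morphism of smooth quasi-projective varieties, with connected fibers of general type and dimension $n$. Assume that the very general fiber supports a VHS of period rank at least $n-1$. Then there is a VHS $\bH$ on $V$ such that
\[
\varrho(\bH|_W)\ \geq\ \Var(f_W)
\]
for every morphism $W\to V$ from a smooth quasi-projective variety.
\end{theorem}

The fibers need not be minimal, and nothing is assumed about their Hodge numbers. The hypothesis holds when they are generically finite over subvarieties of a Shimura variety of neat level, or when they parametrize smooth families of curves or of polarized abelian varieties with variation at least $n-1$. For surfaces it asks only for a VHS with infinite monodromy. It also follows from a topological condition on a single fiber, namely the existence of a big cohomologically rigid local system; see Remark~\ref{rem:rigid}.

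\begin{corollary}\label{cor:top}
Let $f$ be as in Theorem~\ref{thm:main}, and let $W\to V$ be a morphism from a normal quasi-projective variety with $\Var(f_W)>0$. Then the image of $\pi_1(W)\to\pi_1(V)$ contains a non-abelian free group. In particular, if $f$ is a family of polarized minimal manifolds inducing a quasi-finite morphism $V\to P_h$, then $V$ is topologically hyperbolic.
\end{corollary}

Such a family is therefore birationally isotrivial whenever $\pi_1(V)$ is amenable. This applies to the complement of any normal crossing divisor in $\PP^N$ with $N\ge 2$, whose fundamental group is abelian by the theorem of Fulton and Deligne. Viehweg and Zuo treat these complements in \cite[Thm.~0.1]{VZ02} for all canonically polarized fibers, provided that the divisor has fewer than $N$ components.

\begin{corollary}\label{cor:wp}
Let $f$ be as in Theorem~\ref{thm:main}, with maximal variation, and let $Y$ be a smooth projective compactification of $V$ with simple normal crossing boundary $D$. Then $\Omega^1_Y(\log D)$ is weakly positive.
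\end{corollary}

The closest earlier results assume a Torelli theorem on the base. Zuo \cite{Zuo00} proved weak positivity in the presence of a generically immersive period map. In \cite{LSZ}, exponential growth is established for projective manifolds with a quasi-finite period map, together with a weak form of topological hyperbolicity for families of elliptic surfaces without multiple fibers. Once Theorem~\ref{thm:main} is known, our corollaries follow by standard arguments; the new point is the construction of $\bH$. Torelli theorems for eigenspaces of sufficiently ample abelian covers were obtained by Pardini \cite{Pardini}. Cohomology with coefficients in rank one local systems has been used to produce large monodromy for families of subvarieties of abelian varieties, notably by Lawrence and Sawin \cite{LS}.

\subsection{Quasi-projective fibers}
Theorem~\ref{thm:main} is deduced from a statement in which the VHS is given on the total space, and is allowed to have singularities. We call $(X,B)\to V$ \emph{log smooth} if $X\to V$ is smooth and projective with connected fibers, and $B$ is a possibly empty divisor with relative simple normal crossings.

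\begin{theorem}\label{thm:log}
Let $(X,B)\to V$ be log smooth of relative dimension $n$ over a smooth quasi-projective variety, and let $\bV$ be a VHS on $U=X\smallsetminus B$. Then there is a VHS $\bH$ on $V$ with the following property. Let $C^\circ\to V$ be a morphism from a smooth connected curve with $\varrho(\bH|_{C^\circ})=0$, and let $r$ be the period rank of $\bV$ on the fiber $U_c$, for general $c\in C^\circ$.
\begin{enumerate}
\item[(i)] If $r=n$, then any two general fibers $U_c$ and $U_{c'}$ are related by a birational map commuting with the period maps of $\bV$.
\item[(ii)] If $r\geq n-1$ and the fibers of $X\to V$ are of general type, then the family $X_{C^\circ}\to C^\circ$ has variation zero.
\end{enumerate}
\end{theorem}

\subsection{Outline of the argument}
There are three steps.

(1) Suitable tensor constructions $\bG^{\otimes k}$ on $\bV$ have the powers $\sL^k$ of the Griffiths line bundle as their top Hodge bundles. We take the middle cohomology of the fibers with coefficients in these. By Saito's solution of Koll\'ar's conjecture, the top Hodge bundle of the result, over a semistable model $\overline X\to C$, is $f_*(\omega_{\overline X/C}\otimes\sL^k)$. Thus the coefficients supply arbitrarily positive twists of the canonical bundle, with no need to choose a divisor. A noetherian argument shows that finitely many $k$ suffice to define $\bH$. This is done in \S\ref{sect:hodge}.

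(2) If $\bH$ has constant periods along $C$, all of these bundles are flat. Letting $k\to\infty$ and applying Riemann--Roch on the period image $Z$, we transfer this information to a general fiber $X_z$ of the period map, and find that the direct image of $\omega_{X_z/C}$ has degree at most zero. Under our hypothesis $X_z\to C$ has relative dimension at most one. The Hurwitz and Noether formulas then show that $\omega_{X_z/C}$ is not big, which by a theorem of Koll\'ar rules out any variation. This is the content of \S\ref{sect:hyp}.

(3) It remains to pass from a VHS on one fiber to a VHS on the total space, without shrinking $V$. In the Appendix we derive this from work of Simpson and of Esnault--Kerz.

\section{Hodge-theoretic constructions}\label{sect:hodge}

\subsection{Period maps and the Griffiths line bundle}\label{subsect:period}
Let $\bV$ be a VHS on a smooth quasi-projective variety $U$, with Hodge bundles $F^p$. Fix a lattice and a polarization, let $\Gamma$ be the group of automorphisms preserving both, and let $\sD$ be the period domain. Taking products over those $p$ for which $F^p$ is a nonzero proper subbundle, we put
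\[
\sL=\bigotimes_p\det F^p,\qquad \bG=\bigotimes_p\bigwedge^{\rk F^p}\bV .
\]
By the \emph{top Hodge bundle} of a VHS we mean the smallest nonzero step of its Hodge filtration. For $\bG^{\otimes k}$ this is $\sL^k$.

Let $\Gamma'\subset\Gamma$ be the kernel of reduction modulo $3$. This group is torsion-free, and its quasi-unipotent elements are unipotent. By Borel's theorem, a VHS with monodromy in $\Gamma'$ thus has unipotent local monodromy on every normal crossing compactification. In that situation the Hodge bundles extend to subbundles of the Deligne extension \cite{Schmid}. These \emph{canonical extensions} commute with tensor operations and with pull-back, and we denote them by the same symbols.

We need the following known facts.

\begin{enumerate}
\item[(a)] The curvature of the Hodge metric on $\sL$ is semipositive, and its kernel is that of the differential of the period map \cite[\S7]{Griffiths}. In the unipotent case its powers compute the intersection numbers of the canonical extension \cite[\S5]{Kollar85}. This extension is therefore big if $\varrho(\bV)=\dim U$.
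\item[(b)] The period map to $\Gamma\backslash\sD$, or to $\Gamma'\backslash\sD$ if the monodromy lies in $\Gamma'$, is the composition of a dominant algebraic morphism to a quasi-projective variety and a closed analytic immersion \cite[Thm.~1.1]{BBT}. We call this variety the \emph{period image}.
\item[(c)] We have $\varrho(\bV)=0$ if and only if the monodromy is finite. In general, the identity component of the Zariski closure of the monodromy group is semisimple; see \cite[\S4.2]{Deligne71} and \cite[\S7]{Schmid}.
\end{enumerate}

\begin{lemma}\label{lem:rank}
Let $X\to V$ be a smooth projective family over a connected base, and $\bV$ a VHS on $X$. Then $\varrho(\bV|_{X_v})$ is independent of $v$.
\end{lemma}

\begin{proof}
Let $\sA$ be relatively ample and $n=\dim X_v$. By (a), the period rank on $X_v$ is the largest $r$ for which $\sL^r\cdot\sA^{n-r}\cdot X_v>0$. These intersection numbers are constant in $v$.
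\end{proof}

\subsection{Cohomology of the fibers with local coefficients}
Let $(X,B)\to V$ be log smooth of relative dimension $n$, with open part $f_U\colon U\to V$, and let $\bW$ be a VHS of weight $w$ on $U$. By Saito's theory \cite{SaitoMHM}, the local system $R^n(f_U)_*\bW$ underlies a graded-polarizable variation of mixed Hodge structure with weights at least $n+w$. Its formation commutes with base change, since $f_U$ is topologically locally trivial. Cohomology with coefficients in the lattice of $\bW$ provides an invariant lattice. Hence
\[
\bH(\bW):=W_{n+w}\,R^n(f_U)_*\bW
\]
is a VHS on the whole of $V$. It depends only on $f_U$ and $\bW$, and is compatible with base change.

We now compute its top Hodge bundle over a curve. Let $C^\circ$ be a dense open subset of a smooth projective curve $C$, and let $U\to C^\circ$ be the open part of a log smooth family. A \emph{semistable model} is a morphism $f\colon\overline X\to C$ from a smooth projective compactification of $U$, which extends a log smooth family over $C^\circ$, has reduced fibers, and for which $\overline X\smallsetminus U$ is a simple normal crossing divisor.

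\begin{proposition}\label{prop:top}
Let $f\colon\overline X\to C$ be a semistable model of relative dimension $n$. Let $\bW$ be a VHS on $U$ with unipotent local monodromy, and let $F^p$ be the canonical extension of its top Hodge bundle. Then $\bH(\bW)$ has unipotent local monodromy, and the canonical extension of $F^{p+n}\bH(\bW)$ is
\[
f_*(\omega_{\overline X/C}\otimes F^p).
\]
If $\varrho(\bH(\bW))=0$, every coherent subsheaf of this bundle has degree at most zero.
\end{proposition}

\begin{proof}
Near a point of a fiber over $C\smallsetminus C^\circ$ there are coordinates in which $f=x_1\cdots x_a$ and $U=\{x_1\cdots x_b\neq0\}$, with $1\le a\le b$. The local monodromies of $\bW$ commute and are unipotent, so here $\bW$ is an iterated extension of constant local systems. The local Milnor fibration of $f|_U$ is homotopy equivalent to
\[
(S^1)^b\longrightarrow S^1,\qquad (x_1,\dots,x_b)\longmapsto x_1\cdots x_a,
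\]
which is a trivial fibration. Writing $j\colon U\to\overline X$ for the inclusion, we see that the monodromy acts unipotently on the stalks of the nearby cycles of $Rj_*\bW$. Since $f$ is proper, the hypercohomology spectral sequence shows that it acts unipotently on $H^n(U_c,\bW)$. It follows that $\bH(\bW)$ has unipotent local monodromy.

Let $M$ be the pure Hodge module with strict support $\overline X$ extending $\bW$. The first nonzero step of its Hodge filtration is $S(M)=\omega_{\overline X}\otimes F^p$. Let $N$ be the summand of $\mathcal H^0f_*M$ with strict support $C$; its generic fiber is the intersection cohomology $IH^n(X_c,\bW)$. Saito's theorem \cite[Thm.~3.2]{SaitoK} says that $f_*S(M)$ is the step of the Hodge filtration of $N$ which extends $\omega_C\otimes F^{p+n}$. This is either zero or the first nonzero step $S(N)$.

By \cite[Thm.~3.7]{PetersSaito}, the image of $IH^n(X_c,\bW)\to H^n(U_c,\bW)$ is the lowest weight part $\bH(\bW)_c$. On $F^{p+n}$ this map is the inclusion
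\[
H^0(X_c,\omega_{X_c}\otimes F^p)\hookrightarrow H^0(X_c,\omega_{X_c}(B_c)\otimes F^p),
\]
where $B_c=X_c\smallsetminus U_c$. By semisimplicity, $N$ is thus the direct sum of the Hodge module extending $\bH(\bW)$ and a summand with strict support $C$ on which $F^{p+n}$ vanishes. The latter contributes nothing to $f_*S(M)$. By unipotence, the former contributes $\omega_C$ tensored with the canonical extension of $F^{p+n}\bH(\bW)$.

Suppose finally that $\varrho(\bH(\bW))=0$. The monodromy is then finite, so the local monodromies are trivial, and the Hodge bundles are flat. Our bundle is therefore unitary flat on $C$, and hence semistable of degree zero.
\end{proof}

\subsection{Main construction}\label{subsect:main}
Let $(X,B)\to V$ and $\bV$ be as in Theorem~\ref{thm:log}. Let $\pi\colon U'\to U$ be the $\Gamma/\Gamma'$-torsor defined by the monodromy of $\bV$. It carries an equivariant period map $U'\to\Gamma'\backslash\sD$. For $k\geq 1$ we set
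\[
\bH_k:=\bH\big(\pi_*\pi^*\bG^{\otimes k}\big).
\]
The fiber of $\bH_k$ at $v$ is the lowest weight part of $H^n(U'_v,\pi^*\bG^{\otimes k})$.

\begin{lemma}\label{lem:noether}
There is an integer $k_0$ such that $\bH:=\bH_1\oplus\dots\oplus\bH_{k_0}$ has the following property. If $C^\circ\to V$ is a morphism from a smooth curve with $\varrho(\bH|_{C^\circ})=0$, then $\varrho(\bH_k|_{C^\circ})=0$ for all $k\geq1$.
\end{lemma}

\begin{proof}
The Hodge bundles and the Higgs field of $\bH_k$ are algebraic \cite{Schmid}. The tangent vectors annihilated by this Higgs field therefore form a Zariski closed subset $T_k$ of the total space of the tangent bundle of $V$. Choose $k_0$ so that $T_1\cap\dots\cap T_{k_0}=\bigcap_{k\ge1}T_k$. It remains to note that $\bH_k$ has period rank zero on a curve exactly when all tangent vectors of the curve map to $T_k$.
\end{proof}

This $\bH$ is the VHS of Theorem~\ref{thm:log}. We next record what its constancy along a curve means.

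\begin{set-up}\label{setup}
Let $C^\circ\to V$ be a morphism from a smooth connected curve with $\varrho(\bH|_{C^\circ})=0$. The conclusions of Theorem~\ref{thm:log} are unaffected by shrinking $C^\circ$ or replacing it by a finite cover. We may thus assume that $U'_{C^\circ}$ has a connected component $U^+$ whose fibers over $C^\circ$ are connected. If $G\subset\Gamma/\Gamma'$ is its stabilizer, then $U^+/G=U_{C^\circ}$. By resolution of singularities and semistable reduction \cite{KKMS}, we may also assume that $U^+\to C^\circ$ has a semistable model $\overline X\to C$.

Let $Z^\circ\subset\Gamma'\backslash\sD$ be the smooth locus of the period image of $U^+$. It is stable under $G$. Let $Z$ be a smooth projective compactification of $Z^\circ$ with simple normal crossing boundary. Resolving the rational map $\overline X\dashrightarrow Z$, we obtain a birational morphism $\mu\colon X^+\to\overline X$ from a smooth projective variety, and surjective morphisms
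\[
h\colon X^+\to Z,\qquad f^+\colon X^+\to C .
\]
We arrange that the complement of $\mu^{-1}(U^+)\cap h^{-1}(Z^\circ)$ has simple normal crossings.
\end{set-up}

\begin{proposition}\label{prop:summary}
In Set-up~\ref{setup}, for every ample line bundle $\sA$ on $Z$ and every $k\geq1$, we have
\[
\deg f^+_*\big(\omega_{X^+/C}\otimes h^*\sA^k\big)\leq0 .
\]
\end{proposition}

\begin{proof}
Since $\Gamma'$ acts freely on $\sD$, the VHS on $U^+$ is generically the pull-back of a VHS on $Z^\circ$ with immersive period map and monodromy in $\Gamma'$. Let $\sL_Z$ be the canonical extension of its Griffiths line bundle. It is big by \S\ref{subsect:period}(a), so there is an inclusion $\sA\subset\sL_Z^a$ for some $a>0$.

Canonical extensions commute with pull-back, so $h^*\sL_Z=\mu^*\sL$, where $\sL$ is the extension on $\overline X$. As $h$ is surjective and $\mu_*\omega_{X^+}=\omega_{\overline X}$, we obtain an inclusion
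\[
f^+_*\big(\omega_{X^+/C}\otimes h^*\sA^k\big)\subset f_*\big(\omega_{\overline X/C}\otimes\sL^{ak}\big).
\]
Now $\sL^{ak}$ is the top Hodge bundle of $\bW=\bG^{\otimes ak}|_{U^+}$. Moreover $\bH(\bW)$ is a direct summand of $\bH_{ak}|_{C^\circ}$, which has period rank zero by Lemma~\ref{lem:noether}. We conclude by Proposition~\ref{prop:top}.
\end{proof}

\section{Hyperbolicity properties of base spaces}\label{sect:hyp}

\subsection{Passing to the fibers of the period map}
The next lemma involves no Hodge theory. On a smooth projective curve $C$ of genus $q$, fix a line bundle $\sN$ of degree $q-1$. The degree of a coherent sheaf $\sF$ is then $\chi(C,\sF\otimes\sN)$. In particular, a nonzero torsion sheaf has positive degree.

\begin{lemma}\label{lem:RR}
Let $f\colon X\to C$ and $h\colon X\to Z$ be surjective morphisms of smooth projective varieties, with $C$ a curve, and put $g=(h,f)\colon X\to Z\times C$. Assume that $g_*\omega_X\neq0$, and that for some ample line bundle $\sA$ on $Z$ we have
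\[
\deg f_*\big(\omega_{X/C}\otimes h^*\sA^k\big)\leq0\quad\text{for all }k\geq1 .
\]
Then $g$ is surjective. Moreover, for general $z\in Z$, the restriction $f_z\colon X_z\to C$ of $f$ to $X_z=h^{-1}(z)$ satisfies
\[
\deg\,(f_z)_*\omega_{X_z/C}\leq0 .
\]
\end{lemma}

\begin{proof}
Put $\sE=g_*\omega_{X/C}$, and let $p_Z$ and $p_C$ be the two projections. Since $p_Z^*\sA$ is ample relative to $p_C$, the higher direct images of $\sE\otimes p_Z^*\sA^k$ on $C$ vanish for $k\gg0$. For such $k$,
\begin{align*}
\deg f_*\big(\omega_{X/C}\otimes h^*\sA^k\big)
&=\chi\big(Z\times C,\ \sE\otimes p_Z^*\sA^k\otimes p_C^*\sN\big)\\
&=\chi\big(Z,\ R(p_Z)_*(\sE\otimes p_C^*\sN)\otimes\sA^k\big).
\end{align*}
Let $\sE_z$ be the restriction of $\sE$ to $\{z\}\times C$, for general $z$. By generic flatness and base change, the complex $R(p_Z)_*(\sE\otimes p_C^*\sN)$ has rank $\chi(C,\sE_z\otimes\sN)=\deg\sE_z$. With $d=\dim Z$, asymptotic Riemann--Roch on $Z$ gives
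\[
\deg f_*\big(\omega_{X/C}\otimes h^*\sA^k\big)=\deg\sE_z\cdot\frac{(\sA^d)}{d!}\,k^d+o(k^d).
\]
Hence $\deg\sE_z\leq0$.

The sheaf $\sE$ is nonzero and torsion-free on $g(X)$, so its support is $g(X)$, which dominates $Z$. If $g$ were not surjective, $\sE_z$ would be a nonzero torsion sheaf, and would have positive degree. So $g$ is surjective. Finally, for general $z$ the fiber $X_z$ is smooth with trivial normal bundle. Generic base change and adjunction then give $\sE_z\simeq(f_z)_*\omega_{X_z/C}$.
\end{proof}

We also recall what the resulting inequality means in relative dimension zero and one.

\begin{lemma}\label{lem:low}
Let $\varphi\colon S\to C$ be a surjective morphism from a smooth connected projective variety. Assume either that $S$ is a curve, or that $S$ is a surface and the components of the general fiber have genus at least two. Then $\deg\varphi_*\omega_{S/C}\geq0$. If equality holds, then $\varphi$ is \'etale in the first case, and $\omega_{S/C}$ is not big in either case.
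\end{lemma}

\begin{proof}
Let $S\xrightarrow{\psi}C'\xrightarrow{\tau}C$ be the Stein factorization, and let $R$ be the ramification divisor of $\tau$. Put $\sF=\psi_*\omega_{S/C'}$, a bundle of positive rank. The Riemann--Roch and Hurwitz formulas give
\[
\deg\varphi_*\omega_{S/C}=\deg\tau_*(\sF\otimes\omega_{C'/C})=\deg\sF+\tfrac12\rk\sF\cdot\deg R .
\]
If $S$ is a curve, then $\sF$ is trivial and we are done.

If $S$ is a surface, let $S_0\to C'$ be its relatively minimal model. Noether's formula reads $12\deg\sF=\omega_{S_0/C'}^2+e$, where $e\geq0$ is the contribution of the singular fibers to the Euler characteristic, and $\omega_{S_0/C'}$ is nef by Arakelov's theorem; see \cite[Ch.~III]{BHPV} and \cite{Beauville}. So $\deg\sF\geq0$. In the case of equality in the lemma, we have $R=0$ and $\omega_{S_0/C'}^2=0$. Then $\omega_{S_0/C}$ is nef but not big. Since $\omega_{S/C}$ differs from its pull-back by an effective exceptional divisor, it is not big either.
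\end{proof}

\subsection{Some background on variation}\label{subsect:var}
We use two results of Koll\'ar \cite{Kollar87} on families of varieties of general type.

First, for a smooth projective family $f_W$ over a variety $W$, there are a dense open set $W_0\subset W$ and a morphism $\beta\colon W_0\to T$ whose fibers are precisely the birational equivalence classes of the members over $W_0$ \cite[Thm.~2.5]{Kollar87}. Its image has dimension $\Var(f_W)$.

Second, let $f\colon X\to C$ be a fiber space of smooth projective varieties over a curve, with general fiber of general type and $\Var(f)=1$. The main theorem of \cite{Kollar87} gives that $f_*\omega_{X/C}^m$ is big for some $m$. Hence some multiple of $K_{X/C}$ is linearly equivalent to a fiber $F$ plus an effective divisor. As $K_{X/C}+NF$ is big for $N\gg0$, it follows that $\omega_{X/C}$ is big.

\subsection{Proof of Theorem~\ref{thm:log}}
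We take $\bH$ as in Lemma~\ref{lem:noether}, and place ourselves in Set-up~\ref{setup}. Put $g=(h,f^+)\colon X^+\to Z\times C$. The general nonempty fiber of $g$ has dimension $n-r$.

We claim that $g_*\omega_{X^+}\neq0$. This is clear if $r=n$. If $r=n-1$, we are in case (ii). The general fiber of $f^+$ is then generically finite over a variety of general type, so it is of general type itself. The components of the general fibers of $g$ cover it, and are therefore curves of genus at least two. This proves the claim.

By Proposition~\ref{prop:summary}, we can apply Lemma~\ref{lem:RR}. Thus $g$ is surjective. For general $z$, each component $S$ of $X^+_z$ meets the locus where $g$ is smooth, and so dominates $C$. The degrees of the direct images of the sheaves $\omega_{S/C}$ are nonnegative by Lemma~\ref{lem:low}, and their sum is at most zero. So equality holds in Lemma~\ref{lem:low} for each $S$.

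\smallskip
\noindent\emph{Proof of} (i).
In this case $X^+_z\to C$ is \'etale for general $z$. Hence there is a dense open set $Z_1\subset Z^\circ$, which we may take to be $G$-stable, such that
\[
g\colon h^{-1}(Z_1)\longrightarrow Z_1\times C
\]
is \'etale. This morphism is proper, and therefore finite. It follows that $h^{-1}(Z_1)$ is the normalization of $Z_1\times C$ in the function field of $U^+$. In particular $G$ acts on it, compatibly with the given action on $Z_1$ and the trivial action on $C$.

A path from $c$ to $c'$ in $C$ determines, by lifting, an isomorphism between the covering spaces of $Z_1\times\{c\}$ and $Z_1\times\{c'\}$. It is $G$-equivariant by uniqueness of lifts, and it is algebraic by the Riemann existence theorem. For general $c$ and $c'$, these covering spaces are birational to $U^+_c$ and $U^+_{c'}$. Dividing by $G$, we get a birational map $U_c\dashrightarrow U_{c'}$ over $Z_1/G$, and hence over $\Gamma\backslash\sD$.

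\smallskip
\noindent\emph{Proof of} (ii).
Suppose that $X_{C^\circ}\to C^\circ$ has variation one, and let $X_C\to C$ be a smooth projective model of this family. Then $\omega_{X_C/C}$ is big by \S\ref{subsect:var}. We may assume that $\mu$ was chosen so that the generically finite map $X^+\dashrightarrow X_C$ is a morphism. The ramification formula then shows that $\omega_{X^+/C}$ is big. Its restriction to a component $S$ of a general fiber of $h$ is thus big as well. But this restriction is $\omega_{S/C}$, which contradicts Lemma~\ref{lem:low}. \qed

\begin{remark}
The bound $r\geq n-1$ is needed only for the nonvanishing of $g_*\omega_{X^+}$ and for Lemma~\ref{lem:low}. Neither has an analogue when the fibers of $g$ are arbitrary surfaces of general type, since there are non-isotrivial families of such surfaces with $p_g=0$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main} and its corollaries}

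\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:orbit} and Proposition~\ref{prop:spread} in the Appendix, there is a VHS $\bV$ on $X$ whose period rank on one fiber is at least $n-1$. By Lemma~\ref{lem:rank}, the same is true on every fiber. Let $\bH$ be the VHS given by Theorem~\ref{thm:log}, with $B=0$.

Given $W\to V$, let $\alpha$ be the morphism from $W$ to the period image of $\bH|_W$, and let $\beta\colon W_0\to T$ be as in \S\ref{subsect:var}. If an irreducible curve in $W_0$ is contracted by $\alpha$, then $\bH$ has period rank zero on its normalization. By Theorem~\ref{thm:log}(ii), the curve is also contracted by $\beta$. Hence $\beta$ is constant on each irreducible component of each fiber of $\alpha|_{W_0}$. Comparing the dimensions of general fibers, we find
\[
\Var(f_W)=\dim\beta(W_0)\leq\dim\alpha(W)=\varrho(\bH|_W).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:top}]
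The fundamental group of the smooth locus of $W$ surjects onto $\pi_1(W)$, so we may assume that $W$ is smooth. By Theorem~\ref{thm:main}, we have $\varrho(\bH|_W)>0$. By \S\ref{subsect:period}(c), the Zariski closure of the monodromy group of $\bH|_W$ has a nontrivial semisimple identity component. This monodromy group is therefore not virtually solvable, and contains a non-abelian free group by the Tits alternative \cite{Tits}. Since $\bH$ is defined on $V$, the monodromy group is a quotient of the image of $\pi_1(W)$ in $\pi_1(V)$. Free subgroups lift along surjections, so both this image and $\pi_1(W)$ contain non-abelian free groups. In particular, both have exponential growth.

For the last assertion we must check that $\Var(f_W)>0$ for the normalization $W$ of any positive dimensional subvariety. A birational class of general type contains only finitely many minimal models \cite[Cor.~1.1.5]{BCHM}, and each has countably many polarizations up to numerical equivalence. If $\Var(f_W)=0$, a dense open subset of $W$ would thus have countable image in $P_h$. This contradicts quasi-finiteness.
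\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wp}]
By Theorem~\ref{thm:main}, the period map of $\bH$ is generically immersive on $V=Y\smallsetminus D$. Zuo's theorem \cite[Thm.~0.1]{Zuo00} states that $\Omega^1_Y(\log D)$ is weakly positive whenever such a VHS exists.
\end{proof}

\section{Appendix: Spreading out a variation of Hodge structure}

Throughout this section, $f\colon X\to V$ is a smooth projective morphism of smooth quasi-projective varieties, with connected fibers. The group $\pi_1(V,v)$ acts on the set of isomorphism classes of local systems on $X_v$.

\begin{lemma}\label{lem:orbit}
There is a subset of $V$ of measure zero such that, for $v$ outside it, the local system underlying any VHS on $X_v$ has finite orbit under $\pi_1(V,v)$.
\end{lemma}

\begin{proof}
Over the universal cover $\widetilde V$ we can identify isomorphism classes of local systems on all fibers. We use two results of Simpson \cite[\S12]{Simpson97}, the second of which goes back to Deligne \cite{Deligne87}. For a fixed integral local system, the points of $\widetilde V$ at which it underlies a polarizable complex variation of Hodge structure form a closed analytic subset. On a fixed fiber, only finitely many integral local systems of a given rank have this property, up to isomorphism over $\QQ$.

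There are countably many integral local systems. Discard from $V$ the images of those of the above analytic subsets which are different from $\widetilde V$. If $v$ is one of the remaining points and $\bL$ is a VHS on $X_v$, then the subset attached to $\bL$ is all of $\widetilde V$. Hence every translate of $\bL$ by $\pi_1(V,v)$ underlies a polarizable complex variation on $X_v$, and there are only finitely many translates.
\end{proof}

Esnault and Kerz \cite[Thm.~1.1]{EK}, revisiting work of Jost--Zuo and Katzarkov--Pantev, prove the following. If the base is an Artin neighborhood, then a VHS on $X_v$ with finite orbit extends to a VHS on the total space after a finite \'etale base change. For Corollary~\ref{cor:top} we cannot afford to shrink $V$. We avoid this by passing to endomorphisms.

\begin{proposition}\label{prop:spread}
Let $\bL$ be a VHS on $X_v$ whose local system has finite orbit under $\pi_1(V,v)$. Then there is a VHS $\bV$ on $X$ with $\varrho(\bV|_{X_v})\geq\varrho(\bL)$.
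\end{proposition}

\begin{proof}
We will use Deligne's description \cite[Prop.~1.13]{Deligne87} of a polarizable complex variation of Hodge structure on a smooth quasi-projective variety. It decomposes as $\bigoplus\bL_i\otimes M_i$, where the $\bL_i$ are distinct irreducible local systems, each with a structure of variation that is unique up to renumbering, and the $M_i$ are constant Hodge structures. Isotypic components are therefore subvariations. Moreover, the kernel of the Higgs field, as a subset of the tangent bundle, depends only on the set of irreducible constituents of the local system.

Since a VHS can be pushed forward along a finite \'etale map, we may replace $V$ by a finite \'etale cover and assume that the class of $\bL$ is fixed. Choose $x\in X_v$ and put $\Pi=\pi_1(X_v,x)$. As for any fibration, $\pi_1(X,x)$ acts on $\Pi$ by automorphisms, extending the conjugation action of $\Pi$. This action preserves the kernel of $\ZZ[\Pi]\to\End(\bL_x)$, because the kernel depends only on the isomorphism class of $\bL$. So $\pi_1(X,x)$ acts on the image of $\ZZ[\Pi]$, which is a free abelian group of finite rank. Let $\bA$ be the resulting rational local system on $X$. If $\bL_i$ are the complex irreducible constituents of $\bL$, then
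\begin{equation}\label{eq:A}
\bA_\CC|_{X_v}\simeq\bigoplus_i\End(\bL_i).
\end{equation}

Let $V_0\subset V$ be an Artin neighborhood of $v$. The theorem of Esnault and Kerz gives a finite \'etale cover $V_1\to V_0$ and a VHS $\bL'$ on $X_{V_1}$ extending $\bL$. The pull-back of $\bA$ to $X_{V_1}$ is the local subsystem of $\End(\bL')$ spanned by the monodromy along the fibers. Consequently $\bA|_{X_{V_0}}$ is a local subsystem of the VHS $\tau_*\End(\bL')$, where $\tau\colon X_{V_1}\to X_{V_0}$ is the projection.

Let $\bV\subset\tau_*\End(\bL')$ be the sum of the isotypic components belonging to the constituents of $\bA$. It is a VHS on $X_{V_0}$, and its local system contains $\bA$. Since $\pi_1(X_{V_0})\to\pi_1(X)$ is surjective, the constituents of $\bA|_{X_{V_0}}$ extend to $X$, and so does the local system $\bV$. The Hodge structure then extends as well, by the extension theorem of Griffiths and Schmid \cite[Cor.~4.11]{Schmid}.

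By \eqref{eq:A}, a tangent vector to $X_v$ annihilated by the Higgs field of $\bV$ is annihilated by that of each $\End(\bL_i)$. It therefore acts as a scalar on the graded Hodge bundle of $\bL_i$. This action is nilpotent, hence zero. Thus $\varrho(\bV|_{X_v})\geq\varrho(\bL)$.
\end{proof}

\begin{remark}\label{rem:rigid}
Suppose that one fiber $X_v$ carries an irreducible complex local system $\bL_0$, with determinant of finite order, which has the following two properties. It is \emph{cohomologically rigid}, meaning that $H^1(X_v,\End^0\bL_0)=0$. It is \emph{big}, meaning that it has infinite monodromy on the normalization of every positive dimensional subvariety through a very general point.

By Simpson \cite[Thm.~5]{Simpson92} and Esnault--Groechenig \cite{EG}, $\bL_0$ is a complex direct summand of a VHS $\bL$ whose constituents are its Galois conjugates. There are finitely many rigid local systems of given rank and order of determinant, so $\bL$ has finite orbit. By \S\ref{subsect:period}(b) and (c), bigness implies that $\varrho(\bL)=\dim X_v$. Proposition~\ref{prop:spread} then applies at $v$. Hence Theorem~\ref{thm:main} and its corollaries hold for every smooth projective family of varieties of general type containing $X_v$.
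\end{remark}

\end{document}
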